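\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{nr}[theorem]{Notation and Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Finite free extensions with non-standard grading\\[1ex]
and fiberings of Grassmannians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\footnotesize
{\sc Abstract.}
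Let $A=K[x_1,\ldots,x_n]/(p_1,\ldots,p_n)$, where $p_j$ is the power sum of
degree $j$ and ${\rm char}\,K=0$. By a \emph{base} of a graded algebra we mean a
graded subalgebra over which it is free. (\emph{A base need not be generated by
linear forms.}) We prove the following.
\begin{itemize}
\item[1.] For $n\geq7$, the bases of $A$ are the rings of invariants of the Young
subgroups and the algebras $K[x_i^g]$ with $g$ a divisor of $n$.
\item[2.] For $2\leq k\leq n-2$, the rational cohomology ring of the Grassmannian
$G_k(\C^n)$ has no base other than $\Q$ and itself.
\item[3.] For $2\leq k\leq n-2$, neither $G_k(\C^n)$ nor $G_k(\HH^n)$ has a
non-trivial compact fibering with connected fiber.
\item[4.] For $n\geq7$, a compact fibering of a flag manifold of $\C^n$ or $\HH^n$
with connected fiber agrees in rational cohomology with a forgetful map, unless
the cohomology of the base space has a single generator.
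\end{itemize}
}
\end{quote}

\section{Introduction}

Which closed manifolds are total spaces of fiber bundles is an old question, and it
is not well understood even for homogeneous spaces. By a \emph{compact fibering} of
$M$ we mean a Serre fibration $\Phi\to E\to N$ in which $E$ is homotopy equivalent
to $M$, and $\Phi$ and $N$ are homotopy equivalent to finite complexes. One calls
$M$ \emph{connectedwise prime} if, in every compact fibering with $\Phi$ connected,
either $\Phi$ or $N$ is contractible. Even dimensional projective spaces have this
property (Casson--Gottlieb \cite{CG}), while $\C P^{2m+1}$ fibers over $\HH P^m$.
Halperin \cite{Ha78} brought rational homotopy theory to bear on the question. The
problem of deciding it for Grassmannians goes back to Schultz \cite{Sch}, who
treated Grassmannians of $2$-planes, and Ferdinands \cite{Fe} settled certain
complex Grassmannians of $3$-planes and $4$-planes. As far as we know, all earlier
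results put conditions on $k$ or on $n$. In this paper we show that $G_k(\C^n)$ and
$G_k(\HH^n)$ are connectedwise prime for \emph{all} $k$ and $n$ with
$2\leq k\leq n-2$.

To describe the method, let $R=K[x_1,\ldots,x_n]$ and
$$
A=R/(p_1,p_2,\ldots,p_n),\qquad p_j=x_1^j+\cdots+x_n^j .
$$
The cohomology ring of the Grassmannian is the ring of invariants
$H=A^{S_k\times S_{n-k}}$. A compact fibering makes $H$ a finite free extension of
the cohomology ring $B$ of the base space. Neither $H$ nor $B$ has the standard
grading, and the degrees of the generators of $B$ are not known in advance. Hilbert
functions alone do not exclude $B$. For instance the Hilbert series of $G_2(\C^6)$
is $1+q+q^2$ times that of $K[Y_1,Y_2]/(Y_1Y_2,\,Y_1^3+Y_2^2)$, where $\deg Y_1=2$
and $\deg Y_2=3$.

Our setting resembles that of Harima and Watanabe \cite[Sections 6 and 7]{HW}. They
place an algebra with non-standard grading inside a standard graded complete
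intersection defined by power sums of consecutive degrees, in such a way that the
extension is finite free, and they carry the strong Lefschetz property up this
extension. We use the same arrangement in the opposite direction. Since $A$ is free
over $H$, it is free over $B$. So we may forget the Grassmannian and ask for all
subalgebras $B$ over which $A$ is free.

It turns out that $B$ is governed by a single linear form $z\in A_1$, although $B$
itself may contain no linear form. The form $z$ is read off from the relation of
highest degree of $B$. When $n\geq7$ and $B$ needs at least two generators, we
establish the implications
\begin{align*}
A\mbox{ is free over }B
&\ \Rightarrow\ \sum_i(x_i^2-zx_i)\frac{\partial}{\partial x_i}\mbox{ preserves }B
\ \Rightarrow\ z\in B\\
&\ \Rightarrow\ B=A^W\mbox{ for a Young subgroup }W.
\end{align*}
Thus the Artinian algebra $A$ obeys a Galois correspondence, with the algebras
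$K[x_i^g]$ as the only exceptions. The exception $g=2$ is the one that comes from
$\C P^{2m+1}\to\HH P^m$.

In Section 3 we show that the relations of $B$ have consecutive degrees ending with
$n$, and that they can replace the last power sums as generators of the ideal
(Proposition~\ref{presentation}).

In Section 4 we decide which derivations of low degree preserve $B$, and we show
that these are closed under a certain product (Proposition~\ref{criterion}).

In Section 5 we prove the Galois correspondence (Theorem~\ref{main}).

In Section 6 we apply it to Grassmannians and flag manifolds
(Theorems~\ref{prime} and \ref{flag}). The four Grassmannians with $n\leq6$ are
dealt with in the Appendix. We do not treat the other flag manifolds with $n\leq 6$,
nor real Grassmannians.

Section 2 collects preliminaries. Lemma~\ref{smooth} there is essentially known
(cf.\ Kumar--Martino \cite{KM}), and its short proof is included.

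Two recent papers study the ring $H$ for other purposes. Xiong \cite{Xi} computes
the Hilbert series of the subalgebras generated in low degrees. Lin \cite{Li}
studies the endomorphisms of $H$ through the deformation to quantum cohomology. The
ring $A'$ below is the corresponding deformation of $A$. We use no result of these
two papers.

\section{Power sums of consecutive degrees and linear forms}

Throughout, $K$ is a field of characteristic zero and $n\geq4$. In Sections 2--4 we
assume that $K$ is algebraically closed.

\begin{definition}
A \emph{base} of a graded Artinian $K$-algebra $H$ is a graded $K$-subalgebra $B$
such that $H$ is a free $B$-module. The algebra $H/B_+H$ is called the \emph{fiber}.
\end{definition}

\begin{nr}\label{notation}
Put $I=(p_1,\ldots,p_n)\subset R$ and
$$
A=A(n)=R/I,\quad A'=R/(p_1,\ldots,p_{n-1}),\quad A''=R/(p_1,\ldots,p_{n-2}).
$$
These are complete intersections of dimensions $0$, $1$ and $2$. The map $A'\to A$
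is bijective in degrees $\leq n-1$, and $A''\to A$ is bijective in degrees
$\leq n-2$.

A \emph{Young subgroup} is a subgroup $W\subset S_n$ generated by transpositions.
Since $R$ is free over $R^W$, the algebra $A^W=R^W/(p_1,\ldots,p_n)$ is a base of
$A$. If $W$ is the stabilizer of $i$, then $A^W=K[x_i]\cong K[t]/(t^n)$. Hence
$K[x_i^g]$ is also a base of $A$ for every divisor $g$ of $n$.

If we choose disjoint sets of $a$ and of $b$ variables and send the other variables
to zero, we obtain a homomorphism $A(n)\to A(a)\otimes A(b)$. We call it a
\emph{specialization}, and we allow $b=0$. Note also that $A(n)/(x_i)=A(n-1)$.
\end{nr}

\begin{lemma}\label{smooth}
\begin{enumerate}
\item Let $1\leq j\leq n-1$. At any common zero $\xi\neq0$ of $p_1,\ldots,p_j$, the
differentials $dp_1,\ldots,dp_j$ are linearly independent.
\item $A'$ is reduced and $A''$ is a normal domain. In particular a product of
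non-zero homogeneous elements of $A$ is non-zero if its degree is at most $n-2$.
\item The stabilizer in $S_n$ of a common zero $\xi\neq0$ of $p_1,\ldots,p_{n-2}$ is
trivial or is generated by one transposition.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_t$ be the distinct non-zero coordinates of $\xi$, with
multiplicities $\mu_1,\ldots,\mu_t$. If $t\leq j$, the equations
$\sum_i\mu_ia_i^h=0$ $(1\leq h\leq t)$ contradict the non-vanishing of the
Vandermonde determinant. So $t>j$, and the matrix $(\xi_i^{h-1})_{h\leq j}$ has rank
$j$. This proves (1). For $j=n-2$ we get $t\geq n-1$, which proves (3).

By (1), the Cohen--Macaulay rings $A'$ and $A''$ are regular away from the origin.
By Serre's criteria $A'$ is reduced and $A''$ is normal. As $A''_0=K$, the ring
$A''$ has no non-trivial idempotent, so it is a domain.
\end{proof}

For a linear form $z=\sum c_ix_i\in A_1$ put $z^{[j]}=\sum c_ix_i^j\in A_j$. This is
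well defined, because adding a constant to all the $c_i$ changes it by a multiple of
$p_j$.

\begin{lemma}\label{linear}
Let $n\geq5$ and $z\in A_1$.
\begin{enumerate}
\item If $z^{[j]}=0$ for some $j$ with $1\leq j\leq n-1$, then $z=0$.
\item If $z^{[2]}=z^2$ and $z\neq0$, then $z$ is one of the variables.
\item If $nz^3-(2n-1)zz^{[2]}+(n-1)z^{[3]}=0$, then $z$ is a scalar multiple of a
variable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $z\mapsto z^{[j]}$ is $S_n$-equivariant, it is non-zero since
$x_1^j\neq0$, and $A_1$ is irreducible.

(2) Specialization to $A(2)\otimes A(2)$ gives $(c_i-c_j)(c_k-c_l)=0$ for any four
distinct indices. Hence all the $c_i$ but one are equal. So $z=\gamma x_i$, and
$\gamma=\gamma^2$.

(3) In $A(3)$ we have $x_i^3=0$ and $x_ix_j(x_i+x_j)=0$. So there
$z^{[3]}=zz^{[2]}=0$, while
$$
z^3=3(c_1-c_2)(c_1-c_3)(c_2-c_3)\,x_1^2x_2 .
$$
By specialization, the $c_i$ take at most two values. Suppose that $z$ is not a
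multiple of a variable. After adding a constant we may assume that at least three of
the $c_i$ are $0$ and at least two are equal to some $\gamma\neq0$. Specialization
to $A(4)$ with coefficients $(\gamma,0,0,0)$ gives $(\gamma-1)(n\gamma-n+1)=0$.
Specialization to $A(3)\otimes A(2)$ with coefficients $(\gamma,0,0)$ and
$(\gamma,0)$ gives $3n\gamma=2n-1$. These equations are incompatible for $n\geq5$.
\end{proof}

\section{The presentation of a base}

In this section and the next, $B\neq K$ is a base of $A$.

\begin{nr}
We use the following theorem of Avramov \cite{Av}: if a complete intersection local
ring is flat over a Noetherian local ring by a local homomorphism, then that ring and
the fiber are complete intersections. So $B$ has a minimal presentation
$$
B=P/\mathfrak f,\qquad P=K[Y_1,\ldots,Y_s],
$$
where $\mathfrak f\subset(Y_1,\ldots,Y_s)^2$ is generated by $s$ homogeneous
polynomials. Choose forms $y_1,\ldots,y_s\in R$ which represent the images of the
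$Y_i$, and write $f(y)\in R$ for the result of substituting them in $f\in P$. Put
$$
m=n-s,\qquad d={\rm Max}\{\deg Y_1,\ldots,\deg Y_s\}.
$$
\end{nr}

\begin{proposition}\label{presentation}
\begin{enumerate}
\item The ideal $\mathfrak f$ has generators $f_{m+1},\ldots,f_n$ with $\deg f_j=j$
and $f_j(y)\equiv p_j/j$ modulo $(p_1,\ldots,p_{j-1})$. Moreover $d\leq n/2$.
\item For $m\leq j\leq n$, the algebra $R/(p_1,\ldots,p_j)$ is a finite free
extension of $P/(f_{m+1},\ldots,f_j)$.
\item The polynomial $f_{m+1}$ has no critical point other than the origin.
\item The determinant $\Delta$ of the matrix $\big((\partial f_j/\partial Y_i)(y)\big)$
is not a zero divisor in $A'$.
\end{enumerate}
\end{proposition}

We begin with a lemma.

\begin{lemma}\label{independent}
If $f$ runs over a minimal set of homogeneous generators of $\mathfrak f$, then the
forms $f(y)$ are linearly independent in $I/R_+I$.
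\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the kernel of $B\otimes R\to A$. Since $A$ is free over $B$,
the module $\mathfrak b/B_+\mathfrak b$ is the kernel of $R\to A/B_+A$. The fiber is
a complete intersection, so $\mathfrak b$ is generated by $n$ elements by Nakayama's
lemma. Hence the kernel $\mathfrak c$ of $P\otimes R\to A$ is generated by the $s$
polynomials $f$ together with $n$ further elements. As $\mathfrak c$ has height
$n+s$, these generators are independent modulo $\mathfrak M\mathfrak c$, where
$\mathfrak M=(P\otimes R)_+$. Now $Y_i-y_i\in\mathfrak c$ and $f$ has no linear term,
so $f-f(y)\in\mathfrak M\mathfrak c$. Also $R_+I\subset\mathfrak M\mathfrak c$. The
assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{presentation}]
(1) The space $I/R_+I$ has the basis $p_1,\ldots,p_n$. By Lemma~\ref{independent},
the generators of $\mathfrak f$ have distinct degrees, all at most $n$, and they can
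be scaled to satisfy the stated congruence. Let $f$ be the one of least degree, say
$e$. Then $(p_1,\ldots,p_e)=(p_1,\ldots,p_{e-1},f(y))$. If $e\leq n-s$, the forms
$p_1,\ldots,p_{e-1},y_1,\ldots,y_s$ are fewer than $n$, so they have a common zero
$\xi\neq0$. Both $f(y)$ and its differential vanish at $\xi$, contrary to
Lemma~\ref{smooth}~(1). So the degrees are $m+1,\ldots,n$. Since $B$ is Artinian, for
each $i$ some $f_j$ contains a term $Y_i^a$, and $a\geq2$. Hence $d\leq n/2$.

(2) By (1) we have
\begin{equation}\label{sameideal}
(p_1,\ldots,p_j)=(p_1,\ldots,p_m,f_{m+1}(y),\ldots,f_j(y)).
\end{equation}
The case $j=n$ shows that $p_1,\ldots,p_m,y_1,\ldots,y_s$ is a system of parameters
of $R$. So $R$ is finite free over the polynomial ring which they generate, and (2)
follows by base change.

(3) By Euler's formula a critical point of $f_{m+1}$ is a zero of $f_{m+1}$. By (2)
with $j=m$, it is the image under $y$ of a common zero $\xi$ of $p_1,\ldots,p_m$. By
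(\ref{sameideal}) and Lemma~\ref{smooth}~(1) we have $\xi=0$. (If $m+1=n$, this is
clear since $A$ is Artinian.)

(4) Let $\xi\neq0$ be a common zero of $p_1,\ldots,p_{n-1}$. By (\ref{sameideal}) and
Lemma~\ref{smooth}~(1), the differentials of
$p_1,\ldots,p_m,f_{m+1}(y),\ldots,f_{n-1}(y)$ at $\xi$ are independent, and they
vanish on the vector $\xi$. The differential of $f_n(y)$ takes the value
$p_n(\xi)\neq0$ on this vector. So the Jacobian determinant of these $n$ forms does
not vanish at $\xi$. By the chain rule it is divisible by $\Delta$. Thus $\Delta$
vanishes on no component of the reduced curve ${\rm Spec}\,A'$.
\end{proof}

\begin{remark}\label{lifts}
We write $B'\subset A'$ for the image of $P$ and, if $s\geq2$, we write
$B''\subset A''$ likewise. By Proposition~\ref{presentation}~(2) both extensions are
free, and a homogeneous basis may be taken to contain $1$. So $A'/B'$ is a free
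$B'$-module and $A''/B''$ is a free $B''$-module. In particular $B''$ is the
intersection of $A''$ with the field of fractions of $B''$, and it is normal.
\end{remark}

\section{Derivations which preserve a base}

In this section we assume that $d\leq n-4$. By Proposition~\ref{presentation}~(1)
this holds whenever $n\geq7$.

\begin{nr}
For $a\geq0$ put $D_a=\sum_ix_i^{a+1}\partial/\partial x_i$. Then
$D_a(p_j/j)=p_{j+a}$, so $D_a$ acts on $A$ and on $I/I^2$. The latter is a free
$A$-module with the basis
$$
v_b=p_{n-b}/(n-b),\qquad 0\leq b\leq n-1.
$$
By Newton's identities $p_j\in I^2$ for $j>n$. Hence $D_av_{a+b}=(n-b)v_b$, and
$D_av_b=0$ for $b<a$. We denote the class of $f_j(y)$ in $I/I^2$ simply by $f_j$. It
is the sum of $v_{n-j}$ and a combination of the $v_b$ with $b>n-j$.

An \emph{operator} of degree $a$, where $0\leq a\leq3$, is a formal sum
$X=\sum_{i=0}^ag_iD_i$ with $g_i\in A_{a-i}$. It acts on $A$ and on $I/I^2$. For
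$\varphi=\sum\varphi_bv_b$ put
$$
\pr X\varphi=\sum_ig_i\varphi_i\in A.
$$
If $T=\sum h_jD_j$ is another operator and $\deg X+\deg T\leq3$, put
\begin{equation}\label{product}
X*T=\sum_jX(h_j)D_j+\sum_{i,j}(j-n)g_ih_jD_{i+j}.
\end{equation}
The coefficient of $v_j$ in $X\varphi$ is
$X(\varphi_j)+(n-j)\sum_ig_i\varphi_{i+j}$. It follows that
\begin{equation}\label{leibniz}
X\pr T\varphi=\pr{X*T}\varphi+\pr T{X\varphi}.
\end{equation}
Since the coefficient of $v_0$ in $f_j$ is a constant, it also follows that
\begin{equation}\label{top}
\pr{D_0}{Xf_j}=n\pr X{f_j}.
\end{equation}
We say that $X$ \emph{preserves} $B$ if $X(B)\subset B$, and \emph{kills} $B$ if
$X(B)=0$.
\end{nr}

The next proposition is the main tool of the paper.

\begin{proposition}\label{criterion}
\begin{enumerate}
\item An operator $X$ preserves (resp.\ kills) $B$ if and only if $\pr X{f_j}\in B$
(resp.\ $\pr X{f_j}=0$) for all $j$.
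\item Suppose that $X$ and $T$ preserve $B$ and that $\deg X+\deg T\leq3$. Then
$X*T$ preserves $B$. If in addition $T$ kills $B$, then so does $X*T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=\deg X$. Lift the coefficients of $X$ to forms of $R$, so that $X$ becomes a
derivation of $R$. Then
\begin{equation}\label{chain}
X(f_j(y))=\sum_i\frac{\partial f_j}{\partial Y_i}(y)\,X(y_i).
\end{equation}

\noindent\emph{Step 1:} Assume that $X$ preserves $B$. Write
$X(y_i)=\xi_i(y)+\rho_i$ with homogeneous $\xi_i\in P$ and $\rho_i\in I$. By
(\ref{chain}), the polynomial $\sum_i\xi_i\,\partial f_j/\partial Y_i$ maps to zero in
$A$, so it lies in $\mathfrak f$. Since $\deg\rho_i\leq n-4+a$, the class of $\rho_i$
in $I/I^2$ involves only the $v_b$ with $b\geq4-a$. Hence there are $b_{jk}\in B$
such that
\begin{equation}\label{connection}
\pr T{Xf_j}=\sum_kb_{jk}\pr T{f_k}
\qquad\mbox{for every operator $T$ of degree $\leq3-a$.}
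\end{equation}
Taking $T=D_0$ and using (\ref{top}), we get $\pr X{f_j}\in B$. If $X$ kills $B$, we
may take $\xi_i=0$ and $b_{jk}=0$, and we get $\pr X{f_j}=0$.
\medskip

\noindent\emph{Step 2:} Conversely assume that $\pr X{f_j}\in B$ for all $j$. The
form $X(f_j(y))$ lies in $I$ and has degree at most $n+3$. So its image in $A'$ is
$h_jp_n/n=h_jf_n(y)$ with $\deg h_j\leq3$, and by (\ref{top}) the image of $h_j$ in
$A$ is $n\pr X{f_j}$. As $A'$ and $A$ agree in degrees $\leq3$, we have $h_j\in B'$.
Now (\ref{chain}) and Cramer's rule give $\Delta\,X(y_i)\in B'$. The element
$\Delta\in B'$ is not a zero divisor, and $A'/B'$ is free over $B'$. Therefore
$X(y_i)\in B'$, and $X$ preserves $B$. If all $\pr X{f_j}$ vanish, the same argument
gives $X(y_i)=0$ in $A'$. This proves (1).
\medskip

\noindent\emph{Step 3:} By (\ref{leibniz}) and (\ref{connection}),
$$
\pr{X*T}{f_j}=X\pr T{f_j}-\sum_kb_{jk}\pr T{f_k}.
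$$
So (2) follows from (1).
\end{proof}

\begin{nr}\label{formz}
Define the linear form $z\in A_1$ by $f_n=v_0+zv_1+\cdots$. In other words,
\begin{equation}\label{fn}
f_n(y)=\frac{p_n}n+z\,\frac{p_{n-1}}{n-1}\qquad\mbox{in }A''.
\end{equation}
If $s\geq2$, we may add to $f_n$ a multiple of $f_{n-1}$. In that case we are free
to change $z$ by any element of $B_1$.

Put $\eta=1/(n-1)$ and define operators of degrees $1$, $2$ and $3$ by
$$
\delta=D_1-zD_0,\qquad\eps=-\eta\,\delta*\delta,\qquad
\zeta=\delta*\eps-(1-\eta)\,\eps*\delta .
$$
We have $\pr\delta{f_j}=0$ for $j\neq n-1$, and $\pr\delta{f_{n-1}}=1$ if $s\geq2$.
By Proposition~\ref{criterion}, \emph{the operators $\delta$, $\eps$ and $\zeta$
preserve $B$, and they kill $B$ if $s=1$.} Finally put
$$
z_2=\delta z=z^{[2]}-z^2,\qquad
z_3=\tfrac12\delta z_2=z^{[3]}-2zz^{[2]}+z^3 .
$$
\end{nr}

\begin{lemma}\label{formulas}
The following identities hold.
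\begin{gather}
\eps=D_2-(2+\eta)zD_1+\big((1+\eta)z^2+\eta z_2\big)D_0,\label{eps}\\
\begin{split}
\zeta={}&(1+2\eta)z\,\eps+\big(\eta(1+\eta)z^2-(2+3\eta)z_2\big)\delta\\
&+(1+\eta)(z_3-\eta zz_2)D_0,
\end{split}\label{zeta}\\
\eps z=z_3,\qquad 3\eps z_2-2\delta z_3=2(2+3\eta)(z_2^2-zz_3).\label{quartic}
\end{gather}
\end{lemma}

\begin{proof}
Write an operator $X=\sum g_iD_i$ as the polynomial $X(t)=\sum g_it^i$. The second
sum in (\ref{product}) is then $X(t)\,(t\frac{d}{dt}-n)T(t)$. Put
$\lambda=1+\eta=n\eta$. We have $\delta(t)=t-z$ and
$(t\frac{d}{dt}-n)\delta(t)=(1-n)(t-\lambda z)$. Hence
$$
\eps(t)=(t-z)(t-\lambda z)+\eta z_2,
$$
which is (\ref{eps}). In the same way
\begin{align*}
\delta*\eps={}&-(2+\eta)z_2t+2\lambda zz_2+2\eta z_3\\
&+(t-z)\big((2-n)t^2+(2n-1)zt-n\lambda z^2-\lambda z_2\big),\\
-(1-\eta)\,\eps*\delta={}&(1-\eta)z_3+(n-2)(t-\lambda z)\,\eps(t).
\end{align*}
Adding these, and using $(n-2)\lambda=n-1-\eta$ and $(n-2)\eta=1-\eta$, we obtain
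$$
\zeta(t)=(t-z)\big((1+2\eta)zt-\lambda^2z^2\big)
+z_2\big(\lambda(2+\eta)z-(2+3\eta)t\big)+\lambda z_3 .
$$
The right side of (\ref{zeta}) expands to the same polynomial.

Since $D_az^{[j]}=jz^{[j+a]}$, formula (\ref{eps}) gives $\eps z=z_3$, and we find
\begin{align*}
\eps z_2&=2z^{[4]}-(6+2\eta)zz^{[3]}+2\eta(z^{[2]})^2+6z^2z^{[2]}-2z^4,\\
\delta z_3&=3z^{[4]}-7zz^{[3]}-2(z^{[2]})^2+9z^2z^{[2]}-3z^4 .
\end{align*}
As $z_2^2-zz_3=(z^{[2]})^2-zz^{[3]}$, this proves (\ref{quartic}).
\end{proof}

\section{Finite free extensions and Young subgroups}

\begin{theorem}\label{main}
Let $K$ be a field of characteristic zero, let $n\geq7$ and let $B$ be a graded
subalgebra of $A=K[x_1,\ldots,x_n]/(p_1,\ldots,p_n)$. Then the following conditions
are equivalent.
\begin{itemize}
\item[(i)] $A$ is a free $B$-module.
\item[(ii)] Either $B=A^W$ for a Young subgroup $W\subset S_n$, or $B=K[x_i^g]$ for
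some $i$ and some divisor $g$ of $n$.
\end{itemize}
\end{theorem}

The proof rests on three lemmas. In them $K$ is algebraically closed, $B\neq K$ is a
base of $A$, and the notation of Sections 3 and 4 is in force.

\begin{lemma}\label{one}
If $s=1$ and $d\leq n-4$, then $d$ divides $n$ and $B=K[x_i^d]$ for some $i$.
\end{lemma}

\begin{proof}
After scaling $Y_1$ we have $f_n=Y_1^e$, where $de=n$ and $e\geq2$. The operators
$\delta,\eps,\zeta$ kill $B$, so they pair to zero with $f_n$, whereas
$\pr{D_0}{f_n}=1$. By (\ref{zeta}) we get $z_3=\eta zz_2$. Multiplied by $n-1$, this
is the equation of Lemma~\ref{linear}~(3). So $z=\gamma x_i$ with $\gamma\in K$.

In $A''[t]$ we have $\prod_j(t-x_j)=t^n-\eta p_{n-1}t-p_n/n$. Putting $t=x_i$ and
using (\ref{fn}), we obtain
$$
y_1^e=x_i\big(x_i^{n-1}+(\gamma-1)\eta p_{n-1}\big)\qquad\mbox{in }A''.
$$
The ring $A''/(x_i)$ is the ring $A'$ for $n-1$ variables. So it is reduced, and
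$p_{n-1}\neq0$ in it. It follows that $x_i$ divides $y_1$. Cancelling $x_i$ in the
domain $A''$, we see that $x_i$ divides $(\gamma-1)p_{n-1}$. Hence $\gamma=1$ and
$y_1^e=(x_i^d)^e$. Thus $y_1$ is a scalar multiple of $x_i^d$.
\end{proof}

\begin{lemma}\label{zinB}
If $s\geq2$ and $n\geq7$, then $z\in B$.
\end{lemma}

\begin{proof}
If $s\geq3$, then $f_{n-2}$ pairs to $1$ with $\eps$, and to $0$ with $\delta$ and
$D_0$. So $(1+2\eta)z=\pr\zeta{f_{n-2}}\in B$, and we are done. Now let $s=2$ and
suppose that $z\notin B$. We reach a contradiction in four steps. All the identities
in Steps 1--3 have degree at most $5\leq n-2$, so they may be read in the domain
$A''$.
\medskip

\noindent\emph{Step 1:} We show that $z$ has degree $2$ or $3$ over $B''$. Put
$b_1=\pr\eps{f_{n-1}}\in B_1$ and $b_2=\pr\eps{f_n}\in B_2$. Pairing (\ref{zeta}) with
$f_{n-1}$, we find that
\begin{equation}\label{riccati}
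z_2=cz^2+bz+b',\qquad
c=\frac{\eta(1+\eta)}{2+3\eta},\quad b=\frac{1+2\eta}{2+3\eta}\,b_1,\quad b'\in B_2 .
\end{equation}
Applying $\delta$ we get
\begin{equation}\label{riccati2}
2z_3=(2cz+b)z_2+(\delta b)z+\delta b'.
\end{equation}
Pairing (\ref{zeta}) with $f_n$ shows that $z_3-\eta zz_2\in B+Bz$. By
(\ref{riccati}) and (\ref{riccati2}), this is a cubic equation for $z$ over $B$ with
leading coefficient $c(c-\eta)\neq0$. Since $B''$ is normal, the minimal polynomial
$\mu$ of $z$ over its field of fractions has homogeneous coefficients in $B''$, and it
has degree $\nu=2$ or $3$. By Notation and Remark~\ref{formz}, we may suppose that $z$
was chosen so that the coefficient of $t^{\nu-1}$ in $\mu(t)$ is zero.

The operator $V=\eps-b_1\delta-b_2D_0$ pairs to zero with $f_{n-1}$ and $f_n$, so it
kills $B$. Hence $\mu'(z)V(z)=0$, and therefore $V(z)=0$. By (\ref{riccati}) also
$V(z_2)=0$. That is,
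\begin{equation}\label{vertical}
z_3=b_1z_2+b_2z,\qquad\eps z_2=2b_1z_3+2b_2z_2 .
\end{equation}

\noindent\emph{Step 2:} We exclude $\nu=3$. Let $z^3+r_2z+r_3=0$ with $r_2,r_3\in B$.
We expand elements of $B''[z]$ in the basis $1,z,z^2$. The coefficients of $z^2$ in
(\ref{riccati2}) and (\ref{vertical}) give $3b=2b_1$. Together with (\ref{riccati})
this forces $b=b_1=0$. The coefficients of $z$ then give $b_2=cb'-c^2r_2$. Applying
$\delta$ to the cubic equation, we have
$$
(3z^2+r_2)(cz^2+b')+(\delta r_2)z+\delta r_3=0,
$$
and the coefficient of $z^2$ gives $3b'=2cr_2$. Thus $b_2=-c^2r_2/3$.

Now $z_3=b_2z$ and $\eps z_2=2b_2z_2$. So the coefficient of $z^2$ in
$3\eps z_2-2\delta z_3$ is $4cb_2$. In $z_2^2-zz_3$ it is
$-c^2r_2+2cb'-b_2=-2b_2$. By (\ref{quartic}) we get $(c+2+3\eta)b_2=0$, and the first
factor is a positive rational number. Hence $b_2=r_2=b'=0$. Then $z_3=0$, while
(\ref{riccati2}) says that $z_3=c^2z^3$. This is impossible, since $z\neq0$.
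\medskip

\noindent\emph{Step 3:} So $\nu=2$ and $z^2\in B$. We show that $z$ is a variable,
that $\delta z=0$ and that $B_1=0$. Since $2zz_2=\delta(z^2)\in B$ and $1,z$ are
independent over $B''$, equation (\ref{riccati}) reduces to $z_2=bz$. By
(\ref{vertical}) we have $z_3=hz$, where $h=b_1b+b_2$. In the second identity of
(\ref{quartic}) the left side now lies in $Bz$, and the right side is a non-zero
scalar times $(b^2-h)z^2\in B$. Hence $h=b^2$. From $2z_3=\delta(bz)$ we then get
$\delta b=b^2$.

The linear form $\ell=z+b$ is non-zero and satisfies
$\ell^{[2]}=\delta\ell+z\ell=\ell^2$. By Lemma~\ref{linear}~(2) we may assume that
$\ell=x_1$. Then $z^{[2]}=z_2+z^2=x_1z$. Lemma~\ref{linear}~(1), applied to
$A/(x_1)$, shows that $z$ is a multiple of $x_1$. So $x_1\notin B$, and the multiple
$b=x_1-z$ of $x_1$ must be zero. Thus $z=x_1$, $z_2=0$ and $b_1=b_2=0$. In particular
$\eps=V$ kills $B$. By (\ref{eps}) we have $\eps\equiv D_2$ modulo $x_1$. So every
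$w\in B_1$ satisfies $w^{[3]}=0$ in $A/(x_1)$, and hence is a multiple of $x_1$.
Therefore $B_1=0$.
\medskip

\noindent\emph{Step 4:} Since $B_1=0$ and $x_1^2\in B$, we may assume that
$\deg Y_1=2$. The two relations have consecutive degrees, so $\deg Y_2$ is odd and at
least $3$. Hence $y_1$ is a multiple of $x_1^2$ in $A$, and $\delta y_1=0$. As
$\pr\delta{f_{n-1}}=1$, the operator $\delta$ does not kill $B$. For reasons of degree
it is therefore induced by a derivation
$\xi=\gamma Y_1^a\,\partial/\partial Y_2$ of $P$, with $\gamma\neq0$ and $a\geq2$.
Since $\xi$ preserves $\mathfrak f$ and $P_1=0$, we have
$$
\xi f_{n-1}=\kappa f_n,\qquad\xi f_n=\kappa'Y_1f_{n-1}\qquad(\kappa,\kappa'\in K).
$$
If $\kappa=0$, then $f_{n-1}$ is a scalar times a power of $Y_1$, contrary to
Proposition~\ref{presentation}~(3). So $Y_1$ divides $f_n$, and consequently
$f_{n-1}$ contains a term $Y_2^e$ with $e\geq2$. Then
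$$
\kappa\kappa'Y_1f_{n-1}=\xi^2f_{n-1}
=\gamma^2Y_1^{2a}\,\partial^2f_{n-1}/\partial Y_2^2
$$
is non-zero and divisible by $Y_1^2$. But $Y_1$ does not divide $f_{n-1}$. This is
the required contradiction.
\end{proof}

\begin{lemma}\label{galois}
If $s\geq2$ and $z\in B$, then $B=A^W$ for a Young subgroup $W$.
\end{lemma}

\begin{proof}
In $A''$ we have $f_{n-1}(y)=\eta p_{n-1}$. Together with (\ref{fn}), this shows that
$B''$ contains $K[p_{n-1},p_n]=(A'')^{S_n}$. The group $S_n$ acts faithfully on the
domain $A''$. By Galois theory and Remark~\ref{lifts}, $B''=(A'')^W$ for some subgroup
$W$. Taking invariants is exact, so $B=A^W$.

Let $W_0$ be the normal subgroup of $W$ generated by the transpositions in $W$, and
put $C=(A'')^{W_0}$. Being a graded direct summand of $A''$, the module $C$ is free
over $B''$. By Lemma~\ref{smooth}~(3), the group $W/W_0$ acts freely on
${\rm Spec}\,C$ away from the origin. So the discriminant of a homogeneous basis of
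$C$ over $B''$ has no zero on the surface ${\rm Spec}\,B''$ except possibly the
origin. By the principal ideal theorem it is a non-zero constant. Its degree is twice
the sum of the degrees of the basis elements. Hence $C=B''$ and $W=W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(ii)$\Rightarrow$(i) was seen in Notation and Remark~\ref{notation}.

(i)$\Rightarrow$(ii): The subalgebras listed in (ii) are defined over $\Q$, so we may
assume that $K$ is algebraically closed. If $B=K$, take $W=S_n$. Otherwise
$d\leq n-4$ by Proposition~\ref{presentation}~(1). Apply Lemma~\ref{one} if $s=1$, and
Lemmas~\ref{zinB} and \ref{galois} if $s\geq2$.
\end{proof}

\begin{corollary}\label{young}
Let $n\geq7$ and let $W$ be a Young subgroup. The bases of $A^W$ are the algebras
$A^{W'}$, where $W'$ is a Young subgroup containing $W$, and the algebras $K[x_i^g]$,
where $W$ fixes $i$ and $g$ is a divisor of $n$ with $1<g<n$.
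\end{corollary}

\begin{proof}
A base of $A^W$ is a base of $A$. Conversely a base of $A$ contained in $A^W$ is a
base of the direct summand $A^W$. If $A^{W'}\subset A^W$, then the transpositions of
$W$ fix the sum of the variables in each orbit of $W'$, so they belong to $W'$. For
$g<n$ the elements $x_1^g,\ldots,x_n^g$ are distinct by Lemma~\ref{linear}~(1), so
$x_i^g\in A^W$ if and only if $W$ fixes $i$. The cases $g=1$ and $g=n$ give rings of
invariants. Now apply Theorem~\ref{main}.
\end{proof}

\begin{theorem}\label{grass}
Let $K=\Q$ and $2\leq k\leq n-2$. Then the only bases of $H=A^{S_k\times S_{n-k}}$ are
$\Q$ and $H$.
\end{theorem}

\begin{proof}
The group $S_k\times S_{n-k}$ fixes no index, and the only larger Young subgroup is
$S_n$. So for $n\geq7$ this is a case of Corollary~\ref{young}. For $n\leq6$ it is
Proposition~\ref{small} in the Appendix.
\end{proof}

\section{Fiberings of Grassmannians and flag manifolds}

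Let $\F$ be $\C$ or $\HH$, and let $n=n_1+\cdots+n_r$. Denote by
$M=M_\F(n_1,\ldots,n_r)$ the manifold of orthogonal decompositions of $\F^n$ into
subspaces of dimensions $n_1,\ldots,n_r$. It is simply connected. By Borel \cite{Bo},
$$
H^*(M;\Q)=A^W,\qquad W=S_{n_1}\times\cdots\times S_{n_r},
$$
where $K=\Q$ and the $x_i$ have cohomological degree $2$ if $\F=\C$ and $4$ if
$\F=\HH$. A \emph{forgetful map} is a map onto another such manifold obtained by
adding some of the subspaces together. The images of the forgetful maps in cohomology
are the subalgebras $A^{W'}$ of Corollary~\ref{young}.

\begin{theorem}\label{prime}
For $2\leq k\leq n-2$, the Grassmannians $G_k(\C^n)$ and $G_k(\HH^n)$ are
connectedwise prime. In particular, a smooth submersion from one of them to a
connected manifold is either constant or a covering map.
\end{theorem}

\begin{theorem}\label{flag}
Let $n\geq7$, and let $\Phi\to E\stackrel{\pi}{\to}N$ be a compact fibering of
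$M_\F(n_1,\ldots,n_r)$ with connected fiber. Then $\pi^*$ is injective in rational
cohomology, and its image $B$ satisfies one of the following.
\begin{itemize}
\item[(i)] $B$ is the image in cohomology of a forgetful map.
\item[(ii)] $B=\Q[x_i^g]$, where $x_i$ is the class belonging to a subspace of
dimension $n_j=1$, and $g$ is a divisor of $n$ with $1<g<n$.
\end{itemize}
In both cases $H^*(\Phi;\Q)=A^W/B_+A^W$.
\end{theorem}

The passage from topology to algebra is due to Halperin. A connected space is said to
have \emph{finite rank} if its minimal model is finitely generated. Simply connected
homogeneous spaces of compact Lie groups have finite rank. We use the following two
results.
\begin{itemize}
\item[(a)] In a Serre fibration of connected spaces over a simply connected base,
suppose that the total space has finite rank and that the fiber has finite
dimensional rational cohomology. Then the base and the fiber have finite rank
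\cite{Ha78}.
\item[(b)] If a space has finite rank, finite dimensional rational cohomology and
non-zero Euler characteristic, then its rational cohomology vanishes in odd degrees
\cite{Ha77}.
\end{itemize}

\begin{lemma}\label{topology}
Let $\Phi\to E\to N$ be a compact fibering of $M$ with connected fiber.
\begin{enumerate}
\item $H^*(E;\Q)$ is a finite free extension of $H^*(N;\Q)$ with fiber
$H^*(\Phi;\Q)$.
\item If $\Phi$ or $N$ has the rational cohomology of a point, then it is
contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
By the homotopy exact sequence, $N$ is simply connected and $\pi_1(\Phi)$ is abelian.

(1) We have $\chi(N)\chi(\Phi)=\chi(M)>0$. By (a) and (b), both $N$ and $\Phi$ have
rational cohomology in even degrees only. So the Serre spectral sequence degenerates,
and the Leray--Hirsch theorem applies.

(2) For a field $L$, let $\tau_L$ denote the highest degree in which cohomology with
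coefficients in $L$ is non-zero. The corner term of the Serre spectral sequence
survives, so $\tau_L(N)+\tau_L(\Phi)=\dim M$ for every $L$. For finite complexes
$\tau_L\geq\tau_\Q$. Hence $\tau_L(N)$ and $\tau_L(\Phi)$ do not depend on $L$. So the
space in question has the integral homology of a point. Its fundamental group is
abelian, hence trivial, and it is contractible by Whitehead's theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{prime} and \ref{flag}]
Theorem~\ref{flag} follows from Lemma~\ref{topology}~(1) and Corollary~\ref{young}.
For a Grassmannian, Lemma~\ref{topology}~(1) and Theorem~\ref{grass} show that $N$ or
$\Phi$ has the rational cohomology of a point. By Lemma~\ref{topology}~(2) it is
contractible.

A submersion from a Grassmannian $M$ to a connected manifold $N$ lifts to the
universal cover $\widetilde N$. By Ehresmann's theorem $M\to\widetilde N$ is a fiber
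bundle. Its base and fiber are closed manifolds, and the fiber is connected because
$\widetilde N$ is simply connected. One of the two is contractible, hence a point.
\end{proof}

\begin{remark}
Case (ii) of Theorem~\ref{flag} does occur for $\F=\C$ and $g=2$: compose the
forgetful map to $\C P^{n-1}$ with $\C P^{n-1}\to\HH P^{n/2-1}$. We make no claim
about which other values of $g$ are realized by fiberings. Non-trivial covering maps
occur in Theorem~\ref{prime} when $n=2k$, since taking the orthogonal complement is
then a free involution.
\end{remark}

\section{Appendix}

Here we complete the proof of Theorem~\ref{grass}. We write $\sigma_\lambda$ for the
Schubert classes, and $e_i$ and $h_i$ for the elementary and the complete symmetric
functions of $x_1,\ldots,x_k$. Products of Schubert classes are computed by the Pieri
and Littlewood--Richardson rules (see \cite{Fu}).

\begin{proposition}\label{small}
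Theorem~\ref{grass} holds for $(k,n)=(2,4)$, $(2,5)$, $(2,6)$ and $(3,6)$.
\end{proposition}

\begin{proof}
Suppose that $B\neq\Q,H$ is a base of $H$, and hence of $A$. The space $H_1$ is
spanned by $e_1$, and $e_1^{k(n-k)}\neq0$. If $e_1\in B$, then $B$ and $H$ have the
same socle degree, and freeness gives $B=H$. So $B_1=0$.

We apply Proposition~\ref{presentation} after extending scalars. The degrees of the
generators of $B$ lie between $2$ and $n/2$. If $s=1$, then $d$ divides $n$. The case
$n=6$, $d=2$ is excluded by Lemma~\ref{one}, since $x_i^2\notin H$. If $s\geq2$, some
relation has odd degree, so $n=6$ and some generator has degree $3$. All relations
have degree at least $4$, so $s\leq3$. If $s=3$, then $f_4$ does not involve the
generators of degree $3$, contrary to Proposition~\ref{presentation}~(3). There remain
two possibilities.
\begin{itemize}
\item[(I)] $n=4$ or $6$, and $u^2=0$ for some non-zero $u\in H_{n/2}$.
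\item[(II)] $n=6$, and there are non-zero $y_1\in H_2$ and $y_2\in H_3$ with
$y_1y_2=0$ and $y_2^2=\gamma y_1^3$, where $\gamma\in\Q$ is non-zero.
\end{itemize}

Let $(k,n)=(2,4)$. Then $(a\sigma_2+b\sigma_{11})^2=(a^2+b^2)\sigma_{22}$, which
excludes (I).

Let $(k,n)=(2,6)$. Then $H=\Q[e_1,e_2]/(h_5,h_6)$, where
$$
h_5=e_1(e_1^2-e_2)(e_1^2-3e_2),\qquad h_6=e_1^6-5e_1^4e_2+6e_1^2e_2^2-e_2^3 .
$$
In case (I) the polynomial $u^2$ is a combination of $e_1h_5$ and $h_6$. Every form of
degree $3$ is divisible by $e_1$, so $u^2$ is a multiple of $e_1h_5$. This is
impossible, as $e_1h_5$ has a simple factor. In case (II) the polynomial $y_1y_2$ is a
multiple of $h_5$, so we may take $y_1=e_1^2-e_2$ or $y_1=e_1^2-3e_2$. On the zeros of
$y_2$, the function $y_1^3$ must be a constant multiple of $h_6$. For the first
choice, $y_2$ vanishes at $(e_1^2,e_2)=(0,1)$ and $(3,1)$, where $y_1=-1$ and $2$. For
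the second, it vanishes at $(0,1)$ and $(1,1)$, where $y_1=-3$ and $-2$. But
$h_6=\pm1$ at all these points. This excludes (II).

Let $(k,n)=(3,6)$. In the square of $a\sigma_3+b\sigma_{21}+c\sigma_{111}$, the
coefficients of $\sigma_{33}$ and $\sigma_{222}$ are $a^2+b^2$ and $b^2+c^2$. This
excludes (I). Multiplication by $a\sigma_2+b\sigma_{11}$, from the basis
$\sigma_3,\sigma_{21},\sigma_{111}$ to the basis
$\sigma_{32},\sigma_{311},\sigma_{221}$, has the matrix
$$
\left[\begin{array}{ccc}a&a+b&0\\b&a+b&a\\0&a+b&b\end{array}\right],
$$
whose determinant is $-(a+b)(a^2-ab+b^2)$. So in case (II), $y_1$ is a multiple of
$\sigma_2-\sigma_{11}$ and $y_2$ is a multiple of $\sigma_{21}$. The relations in (II)
imply $y_2^3=0$, whereas $\sigma_{21}^3=2\sigma_{333}$. This excludes (II).
\end{proof}

\begin{example}
Some restriction on $n$ or on $K$ is necessary in Theorem~\ref{main}. Let $K=\C$,
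$(k,n)=(2,4)$ and $u=\sigma_2+\sqrt{-1}\,\sigma_{11}$. Then $u^2=0$, and multiplication
by $u$ has rank $3$ on the six dimensional algebra $H$. So $\C[u]$ is a base of $H$ and
of $A(4)$, and it is not of the form listed in Theorem~\ref{main}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Av} L.~L. Avramov, \emph{Flat morphisms of complete intersections},
Soviet Math. Dokl. \textbf{16} (1975), 1413--1417.

\bibitem{Bo} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des
espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57} (1953),
115--207.

\bibitem{CG} A.~Casson and D.~H. Gottlieb, \emph{Fibrations with compact fibres},
Amer. J. Math. \textbf{99} (1977), 159--189.

\bibitem{Fe} J.~Ferdinands, \emph{Some complex Grassmannian manifolds that do not fibre
nontrivially}, Topology Appl. \textbf{40} (1991).

\bibitem{Fu} W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts 35,
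Cambridge University Press, 1997.

\bibitem{Ha77} S.~Halperin, \emph{Finiteness in the minimal models of Sullivan},
Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem{Ha78} S.~Halperin, \emph{Rational fibrations, minimal models, and fibrings of
homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{244} (1978), 199--224.

\bibitem{HW} T.~Harima and J.~Watanabe, \emph{The strong Lefschetz property for Artinian
algebras with non-standard grading}, J. Algebra \textbf{311} (2007), 511--537.

\bibitem{KM} N.~Kumar and I.~Martino, \emph{Regular sequences of power sums and complete
symmetric polynomials}, Le Matematiche \textbf{67} (2012), 103--117.

\bibitem{Li} W.~Lin, \emph{Cohomology endomorphisms and the fixed point property of flag
manifolds}, arXiv:2611.35297.

\bibitem{Sch} R.~Schultz, \emph{Compact fiberings of homogeneous spaces. I},
Compositio Math. \textbf{43} (1981), 181--215.

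\bibitem{Xi} H.~Xiong, \emph{Low-degree filtrations in ordinary and Lagrangian
Grassmannian cohomology}, arXiv:2610.28780.

\end{thebibliography}

\end{document}
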